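# Exponentially long lifetime of solitary waves in periodic atomic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long waves in a chain with periodically varying masses and springs are described by the Korteweg–de Vries (KdV) equation. The KdV soliton, however, is in resonance with an optical phonon and is expected to lose energy. Simulations indicate that a soliton of width $1/\varepsilon$ nevertheless survives far beyond the time $\varepsilon^{-3}$ on which the KdV approximation has been justified. We prove this for all diatomic chains with non-vanishing effective nonlinearity, and for a class of chains with arbitrary period. The soliton is orbitally stable under all perturbations of small relative energy up to the time $\exp(\Lambda/\varepsilon)$, for every $\Lambda$ below the value predicted by the resonance.

In the first part we embed the chain into a translation invariant system, apply an exact two-scale transformation, and construct travelling waves with exponentially small residual. In the second part we show that these waves attract the nearby dynamics, and that the energy they radiate is quadratic in the residual.

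## 1 Introduction

A reduced model for a lattice is usually justified on one macroscopic time interval. It is a much harder question whether the coherent structures of the reduced model stay visible in the lattice afterwards, because effects beyond all orders of the expansion then have time to accumulate. A basic example is the soliton in the Fermi–Pasta–Ulam (FPU) chain

$$\dot r_j=p_{j+1}-p_j,\qquad m_j\dot p_j=\Phi_j'(r_j)-\Phi_{j-1}'(r_{j-1}),\qquad j\in\mathbb Z, \tag{1.1}$$

where the masses $m_j$ and the potentials $\Phi_j$ are $N$-periodic in $j$.

For $N=1$ the question is settled. Exact solitary waves exist [FrW94], and those of small amplitude are stable for all times. This was proved by Friesecke and Pego [FP] for localized perturbations, and by Mizumachi [Miz09, Miz13] in the energy space. Recent refinements of the KdV approximation, such as [HJ26, KL26], also concern this case.

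For $N\ge2$ much less is known. The KdV approximation holds for times of order $\varepsilon^{-3}$, see [CCPS12, GMWZ14]. The travelling waves constructed near the KdV soliton in diatomic chains are *nanopterons*: they carry non-decaying ripples and have infinite energy [FW18, Fav20, FH23]. Giardetti, Shapiro, Windle and Wright [GSWW19] simulated the finite-energy problem. They observed that the soliton leaves a tiny wake and weakens extremely slowly, and concluded that it should be *metastable*. To our knowledge this has remained unproved. The closest result we know for a lattice wave that is only approximately travelling is due to Bernier and Faou [BF19]. It concerns the discrete Schrödinger equation and polynomial times.

This paper proves metastability, with an explicit exponential lower bound for the lifetime.

### 1.1 Motivating example

Write $\Phi_j(r)=\frac12\alpha_jr^2+\frac13\beta_jr^3+O(r^4)$, and let $\langle\cdot\rangle$ denote the mean over one period. The speed of sound is

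$$c_0=\big(\langle m\rangle\langle\alpha^{-1}\rangle\big)^{-1/2}.$$

For $N=2$, Bloch waves with wave number $k$ and frequency $\omega$ obey

$$\frac M4\Big(\frac\omega{c_0}\Big)^4-\Big(\frac\omega{c_0}\Big)^2+\sin^2k=0,\qquad M=\frac{16\,m_1m_2\,\alpha_1\alpha_2}{(m_1+m_2)^2(\alpha_1+\alpha_2)^2}.$$

The acoustic branch is $\omega=c_0k-\gamma k^3+O(k^5)$ with $\gamma=c_0(4-3M)/24$. The line $\omega=c_0k$ meets the optical branch at the first positive root $k_*$ of $k^2-\sin^2k=Mk^4/4$.

The soliton has the shape $\operatorname{sech}^2(\varepsilon\eta/2)$, with poles at $\eta=\pm i\pi/\varepsilon$. Up to powers of $\varepsilon$, its Fourier transform at $k_*$ therefore has size $e^{-\pi k_*/\varepsilon}$. The usual heuristics [Boy98] predict a wake of this amplitude, and hence a lifetime of order $e^{2\pi k_*/\varepsilon}$.

A small residual alone does not yield such times. The standard error bound grows like $e^{C\varepsilon^3t}$, so it stops at $t\sim\varepsilon^{-4}$ even for exponentially well prepared data.

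### 1.2 General approach

Our three steps resemble the scheme which Giannoulis, Herrmann and Mielke [GHM08] developed for the formal reduction of Hamiltonian lattices, and we adopt their view of the embedding as a source of symmetry.

The **embedding** replaces the particle index by a continuous variable and thereby creates a continuous translation symmetry. The identity associated with this symmetry supplies the solvability condition for the wave profile, so that no reflection symmetry of the chain is needed. We also use the freedom to choose *where* masses and springs are placed on the line. A suitable choice, akin to harmonic coordinates in homogenization, shows that energy cannot travel faster than sound.

The **transformation** combines the KdV scaling with a moving frame. It is invertible for each $\varepsilon$, so it discards no part of the perturbation.

The **reduction** shows that, in an exponentially weighted norm, the transformed linearized flow converges to the linearized KdV flow.

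Several further ideas are borrowed. Exponential weights and the linear stability of KdV solitons are due to Pego and Weinstein [PW94], and were brought to lattices in [FP], where a continuous spatial variable is used as well. The splitting of a perturbation into a free solution and a localized remainder is Mizumachi's [Miz09], and the monotonicity argument goes back to Martel and Merle [MM01]. Translation invariance replaces reflection symmetry also in the construction of periodic waves in [FHW24]. Exponential smallness through analyticity is classical, see [Lom00].

### 1.3 Main result for the periodic chain

Define the $2N$-periodic sequence

$$\mu_{2j}=m_j/\langle m\rangle,\qquad \mu_{2j+1}=\alpha_j^{-1}/\langle\alpha^{-1}\rangle .$$

**Assumption 1.1.**

1. The $\Phi_j$ are real analytic near $0$, with $m_j,\alpha_j>0$ and $\langle\beta\alpha^{-3}\rangle\ne0$.
2. There is a $2N$-periodic sequence $d_l>0$ with $d_{l-1}+d_l=\mu_l$ for all $l$.

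The second condition holds for **every diatomic chain**, with $d_l=\mu_l\mu_{l+1}/2$. For general $N$ it holds if the chain is close to a uniform one. It also holds, at arbitrary contrast, if $m_j\alpha_j$ is constant: take $d_{2j+1}$ equal to a small constant.

As in §1.1, we write the acoustic branch as $c_0k-\gamma k^3+O(k^5)$. We let $k_*\in(0,\infty]$ be the smallest $k>0$ for which there is a Bloch wave with wave number $k$ and frequency $c_0k$. Lemma 2.1 shows that $\gamma>0$ and $k_*>0$. The KdV soliton centred at $x$ is

$$S_\varepsilon(x)_j=\varepsilon^2\,\frac{3\gamma\langle\alpha^{-1}\rangle}{c_0\langle\beta\alpha^{-3}\rangle}\,\operatorname{sech}^2\!\Big(\frac{\varepsilon(j-x)}2\Big)\,\Big(\alpha_j^{-1},\,-c_0\langle\alpha^{-1}\rangle\Big).$$

Its $\ell^2$-norm is of order $\varepsilon^{3/2}$.

**Theorem 1.2.** *Suppose Assumption 1.1 and fix $0<\Lambda<2\pi k_*$. Then there exist $\varepsilon_0,\delta_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$, $0\le\delta\le\delta_0$ and $x_{\rm in}\in\mathbb R$. If*

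$$\|(r,p)(0)-S_\varepsilon(x_{\rm in})\|_{\ell^2}\le\delta\,\varepsilon^{3/2},$$

*then the solution of (1.1) is global, and there is a Lipschitz function $x(t)$ with $x(0)=x_{\rm in}$ such that*

$$\|(r,p)(t)-S_\varepsilon(x(t))\|_{\ell^2}\le C(\delta+\varepsilon)\,\varepsilon^{3/2},\qquad |\dot x-c_0-\gamma\varepsilon^2|\le C(\delta+\varepsilon)\,\varepsilon^2$$

*on the interval $0\le t\le e^{\Lambda/\varepsilon}$.*

The perturbation need not be smooth, localized or well prepared, and its relative size $\delta_0$ does not depend on $\varepsilon$. The case $\delta=0$ corresponds to the experiment in [GSWW19].

Throughout, $C$ and $b$ denote positive constants that are independent of $\varepsilon$, and $\varepsilon$ is small.

## 2 Two-scale reduction of the periodic chain

### 2.1 The embedded chain

Set $u_{2j}=-\langle m\rangle^{1/2}p_j$ and $u_{2j+1}=\langle\alpha^{-1}\rangle^{1/2}\alpha_jr_j$. Then (1.1) becomes

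$$\dot u=\mathcal J\big(u+f(u)\big),\qquad(\mathcal Ju)_l=-\frac{c_0}{\mu_l}(u_{l+1}-u_{l-1}). \tag{2.1}$$

The nonlinearity acts site by site and is analytic. We have $f_{2j}=0$ and $f_l(u)=q_lu^2+O(u^3)$ with $q_{2j+1}=\beta_j\alpha_j^{-2}\langle\alpha^{-1}\rangle^{-1/2}$.

We place site $l$ at the point $x_l$, where $x_0=0$ and $x_{l+1}=x_l+d_l$. Then $x_{l+2N}=x_l+N$. The embedded chain is the system

$$U_t=-i\Omega(D)\big(U+f(U)\big),\qquad (\Omega(k)Z)_l=\frac{c_0}{i\mu_l}\big(e^{ikd_l}Z_{l+1}-e^{-ikd_{l-1}}Z_{l-1}\big), \tag{2.2}$$

for $U=(U_l(t,\eta))_{l\in\mathbb Z/2N\mathbb Z}$ with $\eta\in\mathbb R$ and $D=-i\partial_\eta$. Each solution of (2.2) gives the solutions $u_l=U_l(t,x_l+\text{const})$ of (2.1).

For real $k$, the matrix $\Omega(k)$ is self-adjoint with respect to

$$Z\cdot Z'=\frac1{2N}\sum_{l=1}^{2N}\mu_lZ_l\overline{Z_l'},$$

and its eigenvalues are the Bloch frequencies. Moreover $\Omega(-k)=-\overline{\Omega(k)}$. Let $\mathbf 1=(1,\dots,1)$, let $\Pi Z=(Z\cdot\mathbf 1)\mathbf 1$, and let $\mathcal B=[-\pi/N,\pi/N]$.

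**Lemma 2.1.** *On $\mathcal B$ we have $\Omega=\sum_{n=0}^{2N-1}\omega_n\Pi_n$, with orthogonal projections $\Pi_n$ of rank one. The $\omega_n$ and $\Pi_n$ extend holomorphically to a neighbourhood of $\mathcal B$, and can be labelled so that:*

1. *$\Pi_0(0)=\Pi$ and $\omega_0(k)=c_0k-\gamma k^3+O(k^5)$ with $\gamma>0$;*
2. *$\omega_1(k)=-c_0k+O(k^2)$, and $\omega_n(0)\neq0$ for $n\ge2$;*
3. *on $\mathcal B$ we have $c_0-\omega_0'(k)\ge bk^2$, and $c_0-\omega_n'(k)\ge b$ for $n\ge1$.*

*Proof.* The decomposition is Rellich's theorem [Kat95, §II.6]. The kernel of $\Omega(0)$ is spanned by $\mathbf 1$ and $((-1)^l)_l$, and $\Omega'(0)$ acts on these vectors as $c_0$ and $-c_0$. This fixes the labels. The symmetry of $\Omega$ shows that $\omega_0$ is odd.

Let $Z$ be a unit vector in the range of $\Pi_n(k)$. Then $\omega_n'=\Omega'Z\cdot Z$, and $d_{l-1}+d_l=\mu_l$ gives

$$c_0-\omega_n'(k)=\frac{c_0}{2N}\sum_{l=1}^{2N}d_l\,\big|e^{ikd_l}Z_{l+1}-Z_l\big|^2 .$$

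The sequence $e^{ikx_l}Z_l$ gains the factor $e^{ikN}$ over one period. Hence the right-hand side is at least $b|e^{ikN}-1|^2$, which is bounded below by a multiple of $k^2$ on $\mathcal B$. At $k=0$ it vanishes only if $Z$ is parallel to $\mathbf 1$. This proves the third assertion, which in turn implies $\gamma>0$. ∎

In particular, $c_0k-\Omega(k)$ is invertible for small $k\neq 0$, and by definition it remains so for $0<|k|<k_*$. We put

$$g=q\cdot\mathbf 1=\frac{\langle\beta\alpha^{-3}\rangle}{2\langle\alpha^{-1}\rangle^{3/2}},\qquad A=\frac{\gamma}{c_0g},\qquad Q_s(y)=\tfrac32s\operatorname{sech}^2\!\big(\tfrac12\sqrt s\,y\big),\qquad Q=Q_1 .$$

Then $sQ_s-Q_s''=Q_s^2$. The soliton $S_\varepsilon(x)$ corresponds to $u_l=\varepsilon^2AQ(\varepsilon(x_l-x))$, up to an $\ell^2$-error of order $\varepsilon^{5/2}$.

### 2.2 Exact two-scale transformation

We scale $u=\varepsilon^2W$ and $\tau=\varepsilon^3t$, and write

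$$\textstyle\sum^\varepsilon w=\frac\varepsilon2\sum_{l\in\mathbb Z}\mu_lw_l,\qquad (W,Z)=\sum^\varepsilon WZ,\qquad\|W\|^2=(W,W).$$

With $F(W)=\varepsilon^{-4}f(\varepsilon^2W)$, equation (2.1) reads

$$W_\tau=\varepsilon^{-3}\mathcal JH'(W),\qquad H'(W)=W+\varepsilon^2F(W). \tag{2.3}$$

Here $\mathcal J$ is skew-adjoint, and $H=\sum^\varepsilon h$ with $h=\frac12W^2+\varepsilon^2\int_0^WF$.

On bounded sets of $\|\cdot\|$ we have $\varepsilon^2|W_l|\le C\varepsilon^{3/2}$. Consequently $|F''|\le C$ and $H''=1+O(\varepsilon^{3/2})$ there. By conservation of $H$, solutions with $\|W(0)\|\le C$ are global and satisfy

$$\|W(\tau)\|=(1+O(\varepsilon^{3/2}))\|W(0)\|. \tag{2.4}$$

Fix $a\in(0,\frac14]$, small enough for Lemmas 2.2 and 3.1. This choice depends only on the chain. For a frame position $X\in\mathbb R$ put

$$y_l=\varepsilon x_l-X,\qquad \|z\|_X=\|e^{ay}z\|,\qquad(\chi_X)_l=\operatorname{sech}(ay_l).$$

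The transformation $U=\mathcal T_Xz$ is defined by

$$\hat U_l(\xi)=\varepsilon N\sum_{l'\equiv l\ (\mathrm{mod}\ 2N)}e^{-i\zeta y_{l'}}z_{l'},\qquad\zeta=\xi+ia,$$

for $\varepsilon\xi\in\mathcal B$, and by $\hat U=0$ otherwise. Thus $U$ is the band-limited interpolant of $e^{ay}z$. By Parseval's identity, $\|U\|_{L^2}=\|z\|_X$.

From now on the frame speed is $c=c_0+\gamma s\varepsilon^2$ with $s$ close to $1$. We introduce the Fourier multipliers

$$E_\varepsilon(\tau)=\exp\big(i\tau\varepsilon^{-3}(c\varepsilon\zeta-\Omega(\varepsilon\zeta))\big),\qquad K_\varepsilon(\tau)=-i\varepsilon^{-1}\Omega(\varepsilon\zeta)E_\varepsilon(\tau),$$

both set to zero for $\varepsilon\xi\notin\mathcal B$. Suppose that $X_\tau=\varepsilon^{-2}c$ and $z_\tau=\varepsilon^{-3}\mathcal Jz+\varepsilon^{-1}\mathcal Jw+R$. Then $U=\mathcal T_Xz$ satisfies the exact identity

$$U(\tau)=E_\varepsilon(\tau)U(0)+\int_0^\tau\Big(K_\varepsilon(\tau-\tau')(\mathcal T_Xw)(\tau')+E_\varepsilon(\tau-\tau')(\mathcal T_XR)(\tau')\Big)d\tau'. \tag{2.5}$$

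**Lemma 2.2.** *For $|s-1|\le\frac14$ and $\tau>0$ the symbols satisfy*

$$|E_\varepsilon(\tau)|+\tau^{1/2}|K_\varepsilon(\tau)|\le Ce^{-b\tau(1+\xi^2)}. \tag{2.6}$$

*For fixed $\tau>0$ they converge, uniformly in $\xi$ as $\varepsilon+|s-1|\to0$, to*

$$E_0(\tau)=e^{i\gamma\tau(\zeta+\zeta^3)}\Pi,\qquad K_0(\tau)=-ic_0\zeta E_0(\tau).$$

*Moreover,*

$$\|K_\varepsilon(\tau)\mathcal T_Xw\|_{L^2}\le C\tau^{-3/4}\textstyle\sum^\varepsilon e^{ay}|w|. \tag{2.7}$$

*Proof.* Let $\lambda_n=i\varepsilon^{-3}(c\varepsilon\zeta-\omega_n(\varepsilon\zeta))$. Since $\omega_n$ is real on $\mathcal B$,

$$\operatorname{Re}\lambda_n=-a\varepsilon^{-2}\big(c-\omega_n'(\varepsilon\xi)\big)+O(a^3).$$

For small $a$, Lemma 2.1 gives $\operatorname{Re}\lambda_0\le-b(1+\xi^2)$, and $\operatorname{Re}\lambda_n\le-b\varepsilon^{-2}$ for $n\ge1$. The bound (2.6) follows because $|\varepsilon^{-1}\omega_0(\varepsilon\zeta)|\le C|\zeta|$ and $|\xi|\le C/\varepsilon$.

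For fixed $\tau$ the branches $n\ge1$ contribute $O(\varepsilon^{-1}e^{-b\tau/\varepsilon^2})$. On the branch $n=0$ the terms of order $\varepsilon^{-2}$ cancel, so that $\lambda_0\to i\gamma(\zeta+\zeta^3)$ locally uniformly. Together with (2.6) this gives uniform convergence.

Finally, the Fourier transform of $\mathcal T_Xw$ is bounded by $C\sum^\varepsilon e^{ay}|w|$, and the $L^2_\xi$-norm of $K_\varepsilon(\tau)$ is at most $C\tau^{-3/4}$. ∎

### 2.3 Travelling waves with exponentially small residual

Fix $\Lambda_0$ with $\Lambda/2<\Lambda_0<\pi k_*$, and set

$$\rho=e^{-\Lambda_0/\varepsilon}.$$

Choose $\sigma<\pi$ and $k_0<k_1<k_*$ with $\sigma k_0>\Lambda_0$.

The function $U=\varepsilon^2\Psi(\varepsilon(\eta-ct))$ solves (2.2) if

$$\Psi=\varepsilon^2M_c(\varepsilon D)F(\Psi),\qquad M_c(k)=(ck-\Omega(k))^{-1}\Omega(k).$$

The symbol $M_c$ has a pole near $k_*$. A sharp cut-off would remove it, but would destroy the exponential decay in space. We therefore modify the argument of the symbol instead.

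**Elimination of the resonance.** Let $\operatorname{cl}(k)=\max\{-k_1,\min\{k,k_1\}\}$ and

$$\theta(k)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\operatorname{cl}(\varepsilon v)\,e^{-(k/\varepsilon-v)^2/2}\,dv .$$

This function is entire, odd, and real on $\mathbb R$. The Gaussian kernel reproduces affine functions. For $|\operatorname{Im}k|\le\varepsilon$ we therefore have

$$|\theta(k)-\operatorname{cl}(\operatorname{Re}k)|\le C\varepsilon,\qquad\text{and}\qquad|\theta(k)-k|\le Ce^{-b/\varepsilon^2}\ \text{ if }|\operatorname{Re}k|\le k_0. \tag{2.8}$$

Define

$$\mathcal M_{\varepsilon,s}(\zeta)=\varepsilon^2M_c(\theta(\varepsilon\zeta)),\qquad \mathcal M_{0,s}(\zeta)=\frac{c_0\,\Pi}{\gamma(s+\zeta^2)} .$$

**Lemma 2.3.** *For complex $s,\zeta$ with $|s-1|\le\frac14$ and $|\operatorname{Im}\zeta|\le\frac12$, the symbol $\mathcal M_{\varepsilon,s}$ is holomorphic and satisfies $|\mathcal M_{\varepsilon,s}-\mathcal M_{0,s}|\le C\varepsilon$.*

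*Proof.* On this set $|s+\zeta^2|\ge b(1+|\zeta|^2)$. Fix a small $k_2\in(0,k_0)$.

If $|\operatorname{Re}\varepsilon\zeta|\ge k_2$, then $\theta=\theta(\varepsilon\zeta)$ lies within $C\varepsilon$ of the real set $\{k_2\le|k|\le k_1\}$. There $c_0k-\Omega(k)$ is invertible, so both symbols are $O(\varepsilon^2)$.

Otherwise $\theta=\varepsilon\zeta+O(e^{-b/\varepsilon^2})$, and we use

$$M_c(\theta)=\sum_n\frac{\omega_n(\theta)}{c\theta-\omega_n(\theta)}\,\Pi_n(\theta).$$

By Lemma 2.1 the singularities at $\theta=0$ are removable, and the terms with $n\ge1$ are bounded. The term $n=0$ contributes

$$\frac{\varepsilon^2\,(c_0+O(\theta^2))\,(\Pi+O(\theta))}{\gamma(s\varepsilon^2+\theta^2)+O(\theta^4)}=\mathcal M_{0,s}(\zeta)+O\Big(\frac{\varepsilon(1+|\zeta|)}{1+|\zeta|^2}\Big).\qquad∎$$

Let $\mathcal Y$ be the Hardy space of functions on the strip $|\operatorname{Im}y|<\sigma$ whose two boundary values, multiplied by $\cosh(y/2)$, belong to $H^1(\mathbb R)$. This is a Banach algebra, and an equivalent norm is

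$$\sum_\pm\big\|(1+|\xi|)e^{\sigma|\xi|}\hat\Psi(\xi\pm\tfrac i2)\big\|_{L^2}. \tag{2.9}$$

By the Paley–Wiener theorem, a bounded holomorphic symbol on $|\operatorname{Im}\zeta|\le\frac12$ acts on $\mathcal Y$, with norm controlled by its supremum. On the real axis, each derivative of $\Psi\in\mathcal Y$ is bounded by $Ce^{-|y|/2}\|\Psi\|_{\mathcal Y}$.

**Theorem 2.4.** *There are $s_0>0$ and real profiles $\Psi_s:\mathbb R\to\mathbb R^{2N}$, defined for $|s-1|\le s_0$, such that*

$$\big|\partial_y^i\partial_s^j(\Psi_s-AQ_s\mathbf 1)\big|\le C\varepsilon\,e^{-|y|/2}\qquad\text{for }i+j\le2. \tag{2.10}$$

*Put $\varphi[s,X]_l=\Psi_{s,l}(y_l)$. If $X_\tau=\varepsilon^{-2}c_0+\gamma s$, then $\varphi=\varphi[s,X(\tau)]$ has the residual*

$$R:=\varepsilon^{-3}\mathcal JH'(\varphi)-\varphi_\tau,\qquad|R_l|\le\rho\,e^{-|y_l|/2}. \tag{2.11}$$

*Proof. Step 1: a bordered problem.* For $(\Psi,\nu)\in\mathcal Y^{2N}\times\mathbb C$ consider

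$$\Psi=\mathcal M_{\varepsilon,s}(D)F(\Psi)+\nu Q'\mathbf 1,\qquad\int(\Psi\cdot\mathbf 1)\,Q'\,dy=0. \tag{2.12}$$

For $\varepsilon=0$ we read $F(\Psi)=q\Psi^2$. Then $(AQ_s\mathbf 1,0)$ is a solution for complex $s$ near $1$. It belongs to $\mathcal Y^{2N}\times\mathbb C$ because $\sigma<\pi$.

At $s=1$, the linearization with respect to $\Psi$ is triangular for the splitting $\Pi+(1-\Pi)$. Its diagonal blocks are the identity and

$$L=1-(1-\partial_y^2)^{-1}2Q .$$

The second term of $L$ gains derivatives and exponential decay on both boundary lines. It is therefore compact on $\mathcal Y$. The kernel of $L$ consists of the decaying solutions of $v-v''=2Qv$, and is spanned by $Q'$. The range of $L$ is annihilated by $QQ'$ and has codimension one. Since $\int QQ'^2\neq0$, the linearization of the full system (2.12) is invertible.

By Lemma 2.3, the system for $\varepsilon>0$ is an $O(\varepsilon)$-perturbation in $C^1$ on bounded sets. The contraction principle yields a locally unique solution with $\|\Psi_s-AQ_s\mathbf 1\|_{\mathcal Y}\le C\varepsilon$. It is holomorphic in $s$ near $1$, and real for real $s$. Cauchy's estimates give (2.10).

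*Step 2: the translation symmetry gives $\nu=0$.* Let $s$ be real, and test (2.12) with $\partial_yF(\Psi)$.

The integral $\int\Psi\cdot\partial_yF(\Psi)$ vanishes, since $\Psi_y\cdot F(\Psi)$ is a total derivative. The integral $\int\mathcal M_{\varepsilon,s}(D)F\cdot\partial_yF$ vanishes too, since the multiplier is real, self-adjoint and commutes with $\partial_y$. Hence

$$\nu\int Q'\mathbf 1\cdot\partial_yF(\Psi)\,dy=0 .$$

For small $\varepsilon$ and $s_0$ the integral is close to $2gA^2\int QQ'^2\ne0$. Thus $\nu=0$.

*Step 3: the residual.* With $\theta=\theta(\varepsilon\zeta)$ we now have $c\theta\hat\Psi=\Omega(\theta)(\hat\Psi+\varepsilon^2\hat F)$. The residual is obtained by sampling the function $\mathcal R$ with

$$\hat{\mathcal R}=i\varepsilon^{-3}\Big(c(\varepsilon\zeta-\theta)\hat\Psi-\big(\Omega(\varepsilon\zeta)-\Omega(\theta)\big)(\hat\Psi+\varepsilon^2\hat F)\Big).$$

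On the lines $\operatorname{Im}\zeta=\pm\frac12$ this is bounded by $C\varepsilon^{-3}|\varepsilon\zeta-\theta|(|\hat\Psi|+|\hat F|)$. For $|\xi|\le k_0/\varepsilon$ we use (2.8). For $|\xi|>k_0/\varepsilon$ we use $|\varepsilon\zeta-\theta|\le C|\xi|$ and (2.9). The $L^1$-norm of $\hat{\mathcal R}$ on both lines is therefore at most $C\varepsilon^{-3}e^{-\sigma k_0/\varepsilon}$. Since $\sigma k_0>\Lambda_0$, this proves (2.11). ∎

## 3 Long-time dynamics near the solitary wave

We write a solution as the sum of three parts: the wave $\varphi$, the small solution $V$ generated by the initial perturbation alone, and a remainder $z$. We first show that $V$ is left behind by the wave. Then we show that $z$ contracts in the weighted norm, provided the wave parameters are adjusted at regular times.

### 3.1 Free radiation

**Lemma 3.1.** *Let $V$ solve (2.3) with $\|V(0)\|$ sufficiently small, independently of $\varepsilon$. Let $X$ be Lipschitz with*

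$$\gamma/2\le X_\tau-\varepsilon^{-2}c_0\le2\gamma .$$

*Then, for non-overlapping intervals $I_m\subset[0,\infty)$ of length at least one,*

$$\sum_m\sup_{I_m}\|\chi_XV\|^2\le C\|V(0)\|^2 .$$

*Proof.* Put $\psi_l=1+\tanh(ay_l)$, $G=H'(V)$, $Y=\chi_XG$ and $P=\sum^\varepsilon\psi\,h(V)$. We have

$$\psi_{l+1}-\psi_l=\sinh(a\varepsilon d_l)(\chi_X)_l(\chi_X)_{l+1}.$$

Summation by parts gives

$$P_\tau=-aX_\tau\textstyle\sum^\varepsilon\chi_X^2h(V)+\displaystyle\frac{c_0}{2\varepsilon^2}\sum_l\sinh(a\varepsilon d_l)\,Y_lY_{l+1}.$$

In the first term we use $h(V)\ge\frac12G^2-C\varepsilon^2|G|^3$. In the second we use

$$2Y_lY_{l+1}=Y_l^2+Y_{l+1}^2-(Y_{l+1}-Y_l)^2\qquad\text{and}\qquad d_{l-1}+d_l=\mu_l .$$

The terms of order $\varepsilon^{-2}$ cancel. With $\|\nabla Y\|^2=\varepsilon^{-1}\sum_l(Y_{l+1}-Y_l)^2$ we obtain

$$P_\tau\le-\frac a2\Big(\frac\gamma2-Ca^2\Big)\|Y\|^2-ab\|\nabla Y\|^2+Ca\textstyle\sum^\varepsilon|G|Y^2 .$$

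Since $\sup_lY_l^2\le C\|Y\|\|\nabla Y\|$, the last sum is at most $C\|V\|(\|Y\|^2+\|\nabla Y\|^2)$. For small $a$ and $\|V(0)\|$ we conclude from (2.4) that

$$P_\tau\le-b\|\chi_XV\|^2,\qquad0\le P\le C\|V(0)\|^2 .$$

In particular $\int_0^\infty\|\chi_XV\|^2\,d\tau\le C\|V(0)\|^2$.

Let $\tilde P$ be the same functional with $X+1$ in place of $X$. It is also non-increasing, and $P-\tilde P$ is comparable to $\|\chi_XV\|^2$. The supremum of $P-\tilde P$ over $I_m$ is at most its mean over $I_m$ plus the decrements of $P$ and $\tilde P$ over $I_m$. Summing over $m$ proves the claim. ∎

### 3.2 From the chain to the linearized KdV equation

We use the following published result. Write $\dot Q=\partial_sQ_s|_{s=1}$.

**Theorem 3.2** (Pego and Weinstein [PW94, §§2–4]). *For $0<a<1/\sqrt3$ the operator*

$$\mathcal L=\gamma\,e^{ay}\partial_y(1-\partial_y^2-2Q)e^{-ay}$$

*generates a strongly continuous semigroup on $L^2(\mathbb R)$. For real $v\in L^2$ and $\tau\ge1$ there are real numbers $\nu_1,\nu_2$ with $|\nu_1|+|\nu_2|\le C\tau\|v\|_{L^2}$ and*

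$$\big\|e^{\tau\mathcal L}v-e^{ay}(\nu_1Q'+\nu_2\dot Q)\big\|_{L^2}\le Ce^{-b\tau}\|v\|_{L^2}.$$

We fix $T\ge1$ such that $Ce^{-bT}\le\frac18$ in this estimate. All later constants may depend on $T$.

**Lemma 3.3.** *There are $C,\delta_1>0$ with the following property. Let $|s-1|\le\delta_1$, $X_\tau=\varepsilon^{-2}c_0+\gamma s$ and $\varphi=\varphi[s,X(\tau)]$. Let $V$ and $W$ solve (2.3), put $z=W-V-\varphi$ and*

$$\Delta=\|z(0)\|_{X(0)},\qquad\Gamma=\rho+\sup_{[0,T]}\|\chi_XV\|,$$

*and assume $\Delta\le\delta_1$.*

1. *If $\|V\|+\|z\|\le\delta_1$ on $[0,T']$ for some $T'\le T$, then $\|z\|_X\le C(\Delta+\Gamma)$ on $[0,T']$.*
2. *If this hypothesis holds with $T'=T$, then there are $s',X'$ such that*

$$|s'-s|+|X'-X(T)|\le C\Delta,\qquad\big\|W(T)-V(T)-\varphi[s',X']\big\|_{X'}\le\tfrac12\Delta+C\Gamma .$$

*Proof. Step 1: the a priori bound.* The remainder satisfies

$$z_\tau=\varepsilon^{-3}\mathcal Jz+\varepsilon^{-1}\mathcal J\big(F'(\varphi)z+w_1+w_2\big)+R,$$

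where

$$w_1=F(\varphi+V)-F(\varphi)-F(V),\qquad w_2=F(\varphi+V+z)-F(\varphi+V)-F'(\varphi)z .$$

We have $|w_1|\le C|\varphi||V|$ and $|w_2|\le C(|V|+|z|)|z|$. Since $a\le\frac14$, Theorem 2.4 gives

$$\|w_1\|_X+\|R\|_X\le C\Gamma,\qquad\textstyle\sum^\varepsilon e^{ay}|w_2|\le C\delta_1\|z\|_X. \tag{3.1}$$

For fixed $\varepsilon$, we may regard the equation for $z$ as a linear equation with bounded, finite-range coefficients. Hence $\|z\|_X$ stays finite. For $U=\mathcal T_Xz$, formulas (2.5)–(2.7) yield

$$\|U(\tau)\|_{L^2}\le C(\Delta+\Gamma)+C\int_0^\tau(\tau-\tau')^{-3/4}\|U(\tau')\|_{L^2}\,d\tau'.$$

The singular Gronwall inequality [Hen81, Lemma 7.1.1] proves the first assertion.

*Step 2: leading order reduction.* We write $o(1)$ for quantities that tend to zero with $\varepsilon+\delta_1$, uniformly in $X$. Let $B(y)=\operatorname{diag}(2Aq_lQ(y))$. We claim that, for each $\tau>0$ and all sequences $z$,

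$$\big\|K_\varepsilon(\tau)\mathcal T_X(F'(\varphi)z)-K_0(\tau)B\,\mathcal T_Xz\big\|_{L^2}\le o(1)\|z\|_X. \tag{3.2}$$

By Lemma 2.2 we may replace $K_\varepsilon$ by $K_0$. By (2.10) we may replace both $F'(\varphi)$ and $B$ by a function $B^\varepsilon$ whose Fourier support lies in $|\xi|\le\pi/(4N\varepsilon)$ and which satisfies $\|B^\varepsilon-B\|_\infty\to0$.

By Poisson summation, the Fourier transforms of $\mathcal T_X(B^\varepsilon z)$ and $B^\varepsilon\mathcal T_Xz$ agree for $|\xi|\le\pi/(2N\varepsilon)$. Outside this interval the symbol $K_0(\tau)$ is $o(1)$. This proves (3.2). The left-hand side of (3.2) is also bounded by $C\tau^{-1/2}\|z\|_X$.

Let $U^0$ solve

$$U^0(\tau)=E_0(\tau)U(0)+\int_0^\tau K_0(\tau-\tau')BU^0(\tau')\,d\tau'.$$

Since $\Pi B\mathbf 1=(2\gamma/c_0)Q\mathbf 1$, we have

$$U^0(\tau)=\big(e^{\tau\mathcal L}(U(0)\cdot\mathbf 1)\big)\mathbf 1\qquad\text{for }\tau>0 .$$

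Subtract the equation for $U^0$ from (2.5), and use Step 1, (3.1), (3.2) and Lemma 2.2. This gives

$$\|(U-U^0)(\tau)\|_{L^2}\le\kappa(\tau)\Delta+C\Gamma+C\int_0^\tau(\tau-\tau')^{-1/2}\|(U-U^0)(\tau')\|_{L^2}\,d\tau',$$

where $\kappa$ is uniformly bounded and $\kappa(\tau)=o(1)$ for each $\tau>0$. Gronwall's inequality and dominated convergence show that $\|(U-U^0)(T)\|_{L^2}\le o(1)\Delta+C\Gamma$.

Theorem 3.2 now provides $\nu_1,\nu_2$ with $|\nu_1|+|\nu_2|\le C\Delta$ and

$$\big\|U(T)-e^{ay}(\nu_1Q'+\nu_2\dot Q)\mathbf 1\big\|_{L^2}\le\big(\tfrac18+o(1)\big)\Delta+C\Gamma. \tag{3.3}$$

*Step 3: adjustment of the parameters.* The functions $e^{ay}Q'$ and $e^{ay}\dot Q$ are Schwartz functions. They therefore differ from the band-limited interpolants of their samples by $o(1)$ in $L^2$. Hence (3.3) also bounds the lattice norm $\|z(T)-\nu_1Q'-\nu_2\dot Q\|_{X(T)}$.

Put $s'=s+\nu_2/A$ and $X'=X(T)-\nu_1/A$. Taylor's formula and (2.10) give

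$$\big\|\varphi[s',X']-\varphi[s,X(T)]-\nu_1Q'-\nu_2\dot Q\big\|_{X(T)}\le o(1)\Delta .$$

The norms $\|\cdot\|_{X'}$ and $\|\cdot\|_{X(T)}$ differ by a factor $1+o(1)$. For small $\delta_1$ and $\varepsilon$ the second assertion follows. ∎

### 3.3 The radiated energy

The weighted norm does not see what happens far behind the wave. We control this region by the relative energy

$$\mathcal E(W,\varphi)=H(W)-H(\varphi)-(H'(\varphi),W-\varphi),$$

which is comparable to $\|W-\varphi\|^2$.

**Lemma 3.4.** *Let $W$ solve (2.3) with $\|W(0)\|\le C$, and let $\varphi$ be as in Theorem 2.4. Then*

$$\Big|\frac d{d\tau}\mathcal E(W,\varphi)\Big|\le C\big(\|\chi_X(W-\varphi)\|^2+\rho^2\big).$$

*Replacing $(s,X)$ by admissible parameters at distance $\nu\le1$ changes $\mathcal E$ by at most $C(\|\chi_X(W-\varphi)\|^2+\nu^2)$.*

*Proof.* Let $v=W-\varphi$. The skew-adjointness of $\mathcal J$ and (2.11) give

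$$\frac d{d\tau}\mathcal E=\varepsilon^2\big(\varphi_\tau,\,F(W)-F(\varphi)-F'(\varphi)v\big)+\big(R,\,H'(W)-H'(\varphi)\big).$$

We have $\varepsilon^2|\varphi_\tau|\le Ce^{-|y|/2}\le C\chi_X^2$. The first term is therefore at most $C\|\chi_Xv\|^2$. The second is at most $C\rho\|\chi_Xv\|$.

The derivative of $\mathcal E$ with respect to $\varphi$ in a direction $\tilde\varphi$ equals $-(H''(\varphi)\tilde\varphi,W-\varphi)$. The change of parameters alters $\varphi$ by $O(\nu e^{-|y|/2})$, and the second assertion follows. ∎

Both bounds are quadratic in small quantities. This is why the lifetime is of order $\rho^{-2}$ and not merely $\rho^{-1}$.

**Theorem 3.5.** *There are $\delta_2,C>0$ with the following property. Let $W$ solve (2.3), and suppose that $X_{\rm in}\in\mathbb R$ and $\tau_*>0$ satisfy*

$$\delta_*^2:=\|W(0)-\varphi[1,X_{\rm in}]\|^2+\rho^2(\tau_*+1)\le\delta_2^2 .$$

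*Then there are a piecewise constant function $s$ and a piecewise affine function $X$ on $[0,\tau_*]$ such that*

$$\|W-\varphi[s,X]\|\le C\delta_*,\qquad|s-1|\le C(\delta_*+\varepsilon),\qquad\int_0^{\tau_*}\big\|\chi_X(W-\varphi[s,X])\big\|^2d\tau\le C\delta_*^2 .$$

*Proof.* Let $V$ solve (2.3) with $V(0)=W(0)-\varphi[1,X_{\rm in}]$. Then $\|V\|\le2\delta_*$ for all times.

Put $\tau_m=mT$ and $I_m=[\tau_m,\tau_{m+1}]$. On $I_m$ we use a constant parameter $s^m$ and an affine position $X^m$ with slope $\varepsilon^{-2}c_0+\gamma s^m$. We start with $s^0=1$ and $X^0(0)=X_{\rm in}$, and pass from $m$ to $m+1$ by the second part of Lemma 3.3. Let $\Delta_m$ and $\Gamma_m$ be the quantities of that lemma on $I_m$. Then $\Delta_0=0$.

*Induction hypothesis.* Suppose that $\tau_n\le\tau_*$, and that the parameters have been constructed for $m\le n$ with $|s^m-1|\le\delta_1$ and $\Delta_m\le\delta_1$. Suppose also that $\|V\|+\|z\|\le\delta_1$ up to some time $\bar\tau\in I_n$. None of the constants below depends on $n$.

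*Local bounds.* Let $\tilde X$ be the continuous function that is affine on each $I_m$ and satisfies $\tilde X(0)=X_{\rm in}$ and $\tilde X(\tau_{m+1})=X^m(\tau_{m+1})$. On $I_m$ it differs from $X^m$ by at most $C\Delta_{m-1}$, and the slopes differ by at most the same amount. Here $\Delta_{-1}=0$.

After decreasing $\delta_1$ once, Lemma 3.1 applies to $\tilde X$, continued affinely beyond $\tau_{n+1}$. The weights $\chi_{\tilde X}$ and $\chi_{X^m}$ are comparable on $I_m$. Therefore

$$\sum_{m\le n}\Gamma_m^2\le C\big(\|V(0)\|^2+(n+1)\rho^2\big)\le C\delta_*^2 .$$

The recursion $\Delta_{m+1}\le\frac12\Delta_m+C\Gamma_m$ then gives

$$\sum_{m\le n}(\Delta_m^2+\Gamma_m^2)\le C\delta_*^2. \tag{3.4}$$

Since $\chi_X\le2e^{ay}$, the first part of Lemma 3.3 shows that

$$\|\chi_X(W-\varphi)\|\le C(\Delta_m+\Gamma_m)\qquad\text{on }I_m\cap[0,\bar\tau]. \tag{3.5}$$

*Global bound.* We add up the changes of $\mathcal E$ on the intervals $I_m$ and at their end points. Lemma 3.4, together with (3.4) and (3.5), gives $\mathcal E\le C\delta_*^2$ up to time $\bar\tau$. Hence

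$$\|W-\varphi\|+\|V\|+\|z\|\le C\delta_* .$$

For small $\delta_2$ the right-hand side is less than $\delta_1/2$. By continuity we may take $\bar\tau=\tau_{n+1}$.

*The next parameters.* Lemma 3.3 now provides $s^{n+1}$ and $X^{n+1}$, with

$$\Delta_{n+1}\le C\delta_*,\qquad\big\|W-\varphi[s^{n+1},X^{n+1}]\big\|\le C\delta_*\quad\text{at }\tau=\tau_{n+1}.$$

By (2.10) and a Riemann sum estimate,

$$\|\varphi[s,X]\|=|A|\,s^{3/4}\|Q\|_{L^2}+O(\varepsilon).$$

Comparing the times $0$ and $\tau_{n+1}$ by means of (2.4), we obtain $|s^{n+1}-1|\le C(\delta_*+\varepsilon)$. For small $\delta_2$ and $\varepsilon$ this closes the induction. The integral bound follows from (3.4) and (3.5). ∎

*Proof of Theorem 1.2.* Put $X_{\rm in}=\varepsilon x_{\rm in}$ and $\tau_*=\varepsilon^3e^{\Lambda/\varepsilon}$. The norm $\|W\|$ is equivalent to $\varepsilon^{-3/2}\|(r,p)\|_{\ell^2}$, uniformly in $\varepsilon$. By (2.10),

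$$\|W(0)-\varphi[1,X_{\rm in}]\|\le C(\delta+\varepsilon).$$

Since $2\Lambda_0>\Lambda$, we also have $\rho^2(\tau_*+1)\le\varepsilon^2$. Thus Theorem 3.5 applies with $\delta_*\le C(\delta+\varepsilon)$.

Set $x(t)=\varepsilon^{-1}\tilde X(\varepsilon^3t)$, with $\tilde X$ from the preceding proof. That proof shows

$$|\tilde X-X|+|\tilde X_\tau-\varepsilon^{-2}c_0-\gamma|\le C(\delta+\varepsilon).$$

This gives the bound on $\dot x$. By (2.10), the sequence $\varphi[s,X]$ differs from the rescaled soliton $S_\varepsilon(x(t))$ by at most $C(\delta+\varepsilon)$ in the norm $\|\cdot\|$. This gives the bound on $(r,p)$. ∎

**Remark 3.6.** The integral bound in Theorem 3.5 shows that the wave sheds its initial perturbation. Averaged over an interval of length $\tau_*$, the squared local distance to the family $\varphi[s,X]$ is at most $C\big((\delta+\varepsilon)^2/\tau_*+\rho^2\big)$ for $\tau_*\ge1$.

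### 3.4 Outlook to further problems

**Upper bounds for the lifetime.** Theorem 1.2 reaches the exponent predicted in §1.1, but we have not proved that the wave actually decays. This would require a lower bound for the amplitude of the wake. No such bound holds for all chains: a uniform chain, regarded as diatomic, has a finite $k_*$ and carries exact solitary waves.

**Chains with fast phonons.** The second part of Assumption 1.1 ensures that all radiation falls behind the soliton. For long periods there can be phonons that are faster than sound. The weighted estimate in Lemma 2.2 then fails, and our argument does not apply.
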